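\documentclass[fleqn]{article}
\usepackage{amssymb,amsmath,amsthm}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\v#1{\vec{#1}}
\def\Im{\operatorname{Im}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Multiple Gaussian quadrature for arbitrary measures\\ and the Favard problem for positive measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study simultaneous quadrature with respect to $r$ measures. Coussement and Van Assche obtained the nodes and weights from a banded Hessenberg matrix, assuming normality, proper multi-indices and simple zeros. We remove all three assumptions. Every system of measures has a sparse Hessenberg recurrence matrix, and for every vector order a rule with the fewest nodes comes from the eigenvalue problem of a truncation with a modified last row. For a matrix of measures and a normal multi-index we find the exact minimal size of a rule in terms of Jordan blocks, and we show that this problem is NP-hard without normality. Finally we consider the open problem of characterizing the recurrence coefficients of positive measures. For $r\ge2$ we construct positive systems for which every change of finitely many coefficients destroys positivity. As a consequence, no characterization by local conditions exists, even if finitely many auxiliary sequences are allowed.
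\end{abstract}

\section{Introduction}

Multiple orthogonal polynomials are the common denominators in the Hermite--Pad\'e approximation of several Markov functions \cite{NS}. Their zeros are the natural nodes when one function has to be integrated against several measures. Throughout, $\mu_1,\ldots,\mu_r$ are complex measures with finite moments; positivity is required only in Section \ref{secpos}. We number the rows and columns of recurrence matrices from $0$, and we write $\v e_k$ for the unit vectors and $\v 1=(1,\ldots,1)$.

For a multi-index $\v m\in\N_0^r$, the orthogonality conditions of type II are
\begin{equation}\label{orth}
\int x^kP(x)\,d\mu_j(x)=0,\qquad 0\le k<m_j,\quad 1\le j\le r.
\end{equation}
The multi-index is \emph{normal} if no nonzero polynomial of degree less than $|\v m|=m_1+\cdots+m_r$ satisfies them. There is then exactly one monic solution of degree $|\v m|$. The \emph{proper multi-index} $\v\nu_n$ has components $\nu_n(j)=\#\{m\ge0: mr+j\le n\}$, and the system is \emph{weakly complete} if every $\v\nu_n$ is normal. The corresponding monic polynomials satisfy
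\begin{equation}\label{rec}
xP_n=P_{n+1}+\sum_{j=0}^{\min(r,n)}a_{n,j}P_{n-j},\qquad a_{n,r}\ne0\quad(n\ge r).
\end{equation}
The coefficients form a banded Hessenberg matrix $L$, with leading $n\times n$ block $L_n$.

A \emph{rule with $N$ nodes} is a set of formulas
\begin{equation}\label{rule}
\int f\,d\mu_j\approx\sum_{\ell=1}^Nw^{(j)}_\ell f(x_\ell),\qquad j=1,\ldots,r,
\end{equation}
with distinct nodes $x_\ell\in\C$. It has \emph{vector order} $\v d$ if the $j$th formula is exact for $\deg f\le d_j$. A \emph{confluent rule of size $N$} has a monic node polynomial of degree $N$, and at a zero of multiplicity $s$ it may use $f,f',\ldots,f^{(s-1)}$.

Borges \cite{Borges} showed that the zeros of $P_n$, if simple, give the \emph{Gaussian order} $(n-1)\v1+\v\nu_n$. For a weakly complete system with simple zeros, Coussement and Van Assche \cite[Theorem 3.2]{CVA} expressed the nodes and weights through the eigenvalues and eigenvectors of $L_n$, extending \cite{GW}. Both assumptions can fail for positive measures. If $\mu_1$ and $\mu_2$ are symmetric, then $\v\nu_2$ is not normal. If $r=3$, $\v\nu_3$ is normal and the third moments vanish, then $P_3=x^3$.

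Later work gave a simpler proof \cite{VA}, algorithms \cite{LMVV}, applications to matrix functions \cite{AR} and rules for other multi-indices \cite{JST}, all in the normal setting. Branquinho, Foulqui\'e-Moreno and Ma\~nas \cite{BFM,BFM2} treated matrices of measures whose recurrence matrix has a positive bidiagonal factorization, which forces simple eigenvalues. For $r=1$ the confluent theory without normality is well understood \cite{GL,PP}, and the minimal size of a confluent rule is the subject of partial realization theory \cite{Tether}.

In Section \ref{secrec} we extend $L$ to every system of measures. The band may be lost, but $L_N$ still contains at most $(r+1)N$ nonzero recurrence coefficients. Our main result, Theorem \ref{main}, extends \cite[Theorem 3.2]{CVA} to all measures and all vector orders, and it determines the smallest number of nodes. As in \cite{CVA}, the weights for $\mu_j$ need only $j$ components of a left eigenvector and one inner product. Theorem \ref{mixed} gives the smallest size of a rule for a matrix of measures at a normal multi-index, with no assumption on the spectrum. Theorem \ref{hard} shows that normality cannot be dropped there in any efficiently computable way, unless P${}={}$NP.

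The paper \cite{CVA} ends by asking for necessary and sufficient conditions on the $a_{n,j}$ for the existence of positive orthogonality measures on $\R$. The factorization in \cite{BFM} is a sufficient condition. In Section \ref{secpos} we prove that for $r\ge2$ no condition of this kind, or of the kind in Favard's theorem, is necessary and sufficient. This remains true for bounded coefficients.

\section{Recurrence relation for an arbitrary system}\label{secrec}

\subsection{Extension of the type II polynomials}

Number the orthogonality conditions by putting
\[
\phi_{mr+j}(f)=\int x^mf\,d\mu_j,\qquad m\ge0,\quad 1\le j\le r.
\]
The conditions for $\v\nu_s$ are then $\phi_1(f)=\cdots=\phi_s(f)=0$. Let $\tau(f)$ be the least $i$ with $\phi_i(f)\ne0$, and $\tau(f)=\infty$ if there is none. Since $\phi_i(xf)=\phi_{i+r}(f)$, we have $\tau(xf)\ge\tau(f)-r$.

\begin{definition}\label{defP}
Let $P_0=1$ and write $\tau_k=\tau(P_k)$. Given $P_0,\ldots,P_n$, start with $R=xP_n$. As long as $\tau(R)=\tau_k<\infty$ for some $k\le n$, subtract from $R$ the multiple of $P_k$ which increases $\tau(R)$. Each $k$ is used at most once, and we call the result $P_{n+1}$. The lower Hessenberg matrix $L$ and the vectors $\v c_j$ are defined by
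\[
xP_n=\sum_{k=0}^{n+1}L(n,k)P_k,\qquad \v c_j(k)=\int P_k\,d\mu_j .
\]
\end{definition}

Eliminations of this kind are used in shift-register synthesis \cite{FT}. We need to know that the resulting matrix is sparse.

\begin{lemma}\label{sparse}
The following hold for every system of measures.
\begin{itemize}
\item[(a)] The finite $\tau_k$ are distinct, and $\tau(\sum_kt_kP_k)=\min\{\tau_k:t_k\ne0\}$.
\item[(b)] The matrix $L_N$ has at most $(r+1)N$ nonzero entries on or below the diagonal. The vector $\v c_j$ vanishes outside the set $\{k:\tau_k\le j\}$, which has at most $j$ elements.
\item[(c)] If the system is weakly complete, then $\tau_n=n+1$, and $P_n$ and $L$ are those of \eqref{rec}.
\end{itemize}
\end{lemma}

\begin{proof}
The finite $\tau_k$ are distinct by construction. A finite minimum in (a) is therefore attained once, so no cancellation occurs. The statement about $\v c_j$ follows from $\v c_j(k)=\phi_j(P_k)$.

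Put $g_n=\#\{k<n:\tau_k<\tau_n\}$ and suppose $\tau_n<\infty$. If $k\le n$ and $L(n,k)\ne0$, then $\tau_n-r\le\tau_k<\tau_{n+1}$. There are $g_{n+1}$ indices $k\le n$ with $\tau_k<\tau_{n+1}$. Since $\tau_{n+1}\ge\tau_n-r$, they include all those with $\tau_k<\tau_n-r$, of which there are at least $g_n-r$. So row $n$ contains at most $g_{n+1}-g_n+r$ nonzero coefficients. This also holds when $\tau_n=\infty$, because then $P_{n+1}=xP_n$ and $g_{n+1}=g_n$. Summing over $n<N$ gives $g_N+rN\le(r+1)N$.

For (c), normality of $\v\nu_n$ gives a monic polynomial of degree $n$ with $\tau>n$, so $\tau_n>n$ by (a). Normality of $\v\nu_{n+1}$ gives $\tau_n\le n+1$.
\end{proof}

\subsection{Eigenvalue problem of the Hessenberg matrix}

For $\v t=(t_0,\ldots,t_{N-1})^T$ we modify the last row of $L_N$ and put
\[
L_N(\v t)=L_N-\v e_{N-1}\v t^{\;T},\qquad \omega_{\v t}=P_N+\sum_{k<N}t_kP_k .
\]
Every monic polynomial of degree $N$ has this form. Next to an $N\times N$ matrix, $\v c_j$ stands for its first $N$ components.

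\begin{lemma}\label{eig}
The characteristic polynomial of $L_N(\v t)$ is $\omega_{\v t}$. The right eigenvector at a zero $x$ is $\v P(x)=(P_0(x),\ldots,P_{N-1}(x))^T$. The remainder of a polynomial $f$ modulo $\omega_{\v t}$ is $\v e_0^{\;T}f(L_N(\v t))\v P$.
\end{lemma}

\begin{proof}
The recurrence gives $x\v P=L_N(\v t)\v P+\omega_{\v t}\,\v e_{N-1}$. Thus $L_N(\v t)^T$ represents multiplication by $x$ on $\C[x]/(\omega_{\v t})$, and $f\v P\equiv f(L_N(\v t))\v P$ modulo $\omega_{\v t}$. Now take the component with index $0$.
\end{proof}

\subsection{Jordan blocks of a bordered matrix}

For a square matrix $T$, let $\gamma(T)$ be the largest number of Jordan blocks of size at least $2$ that belong to a single eigenvalue. We use the following part of the interlacing theorem of S\'a and Thompson \cite{Sa,Thompson}. Let $T$ arise from $\tilde T$ by deleting $h$ rows and the corresponding columns. Let $m_1\ge m_2\ge\cdots$ and $\tilde m_1\ge\tilde m_2\ge\cdots$ be the sizes of their Jordan blocks at some $a\in\C$, padded with zeros. Then
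\begin{equation}\label{interlace}
\tilde m_i\ge m_{i+h},\qquad i\ge1 .
\end{equation}
A generic perturbation of rank one removes the largest block of each eigenvalue \cite{HM}. Part (b) below is a constrained version of this fact.

\begin{lemma}\label{border}
Let $T$ be an $n\times n$ matrix.
\begin{itemize}
\item[(a)] If $T=U\Lambda V$ and $UV=I$, with $\Lambda$ diagonal of size $N$, then $N\ge n+\gamma(T)$.
\item[(b)] Let $\mathcal S$ be a space of rows containing no left eigenvector of $T$, and $\mathcal T$ a space of columns containing no right eigenvector. Then there is a diagonalizable matrix
\[
\hat T=\begin{pmatrix}T&B\\ C&Z\end{pmatrix}
\]
of size $n+\gamma(T)$ with $\mathcal SB=0$ and $C\mathcal T=0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Take the columns of $V$ and a basis of $\ker U$ as a basis of $\C^N$. Then $U=(I\ \,0)$, $V=(I\ \,0)^T$, and $\Lambda$ becomes a diagonalizable matrix with leading block $T$. By \eqref{interlace}, $m_{1+N-n}\le1$ at every eigenvalue.

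(b) Suppose $\gamma(T)>0$. We add a column $\xi$ with $\mathcal S\xi=0$, a row $\eta$ with $\eta\mathcal T=0$, and a corner entry $\zeta$. At an eigenvalue $a$, the resolvent $(z-T)^{-1}$ has a pole of order $m_1$. Its leading coefficient $R_a\ne0$ satisfies $(T-a)R_a=R_a(T-a)=0$.

Suppose $\eta R_a\xi=0$ for all allowed $\xi$ and $\eta$. Then $R_a\xi\in\mathcal T$, hence $R_a\xi=0$ for all allowed $\xi$. So the rows of $R_a$ lie in $\mathcal S$ and vanish, a contradiction. We can therefore choose $\xi,\eta$ such that $g(z)=\eta(z-T)^{-1}\xi$ has a pole of order exactly $m_1$ at every eigenvalue.

The bordered matrix has characteristic polynomial $\det(z-T)\,(z-\zeta-g(z))$. If $\zeta$ is not a critical value of $z-g(z)$, all new eigenvalues are simple. The multiplicity of each old eigenvalue drops by $m_1$, so \eqref{interlace} forces $\tilde m_i=m_{i+1}$. Hence $\gamma$ drops by one. The spaces $\mathcal S\oplus0$ and $\mathcal T\oplus0$ contain no eigenvectors of the new matrix, and we can repeat the step.
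\end{proof}

\section{Multiple Gaussian quadrature}\label{secquad}

\subsection{Arbitrary measures and arbitrary vector order}

Fix $\v d$, with integer components $d_j\ge-1$. Let $V_N$ be the space of polynomials $f$ of degree at most $N$ such that
\[
\int x^mf\,d\mu_j=0,\qquad 0\le m\le d_j-N,\quad 1\le j\le r .
\]
We call $\v t\in\C^N$ \emph{admissible} if $\omega_{\v t}\in V_N$. Since $\int x^mP_k\,d\mu_j=(L^m\v c_j)(k)$, this is a linear system for $\v t$ given by $L$ and the $\v c_j$. We call the order \emph{proper} if $\v d=\v\nu_s-\v1$ for some $s$. The Gaussian order is the case $s=(r+1)n$.

\begin{theorem}\label{main}
Let the measures $\mu_1,\ldots,\mu_r$ and the order $\v d$ be arbitrary.
\begin{itemize}
\item[(a)] The node polynomials of the confluent rules of size $N$ and order $\v d$ are exactly the $\omega_{\v t}$ with $\v t$ admissible. For each of them, such a rule is
\begin{equation}\label{matrule}
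\int f\,d\mu_j\approx\v e_0^{\;T}f(L_N(\v t))\,\v c_j,\qquad j=1,\ldots,r .
\end{equation}
\item[(b)] A rule of order $\v d$ with $N$ nodes exists if and only if there is an admissible $\v t$ and the polynomials in $V_N$ have no common multiple zero. In that case $L_N(\v t)$ has simple eigenvalues $x_1,\ldots,x_N$ for all admissible $\v t$ outside a proper algebraic subset. These are the nodes of such a rule, with weights
\begin{equation}\label{weights}
w^{(j)}_\ell=\frac1{\v u_\ell^{\;T}\v v_\ell}\sum_{k<N,\ \tau_k\le j}\v c_j(k)\,\v u_\ell(k).
\end{equation}
Here $\v u_\ell$ and $\v v_\ell$ are left and right eigenvectors for $x_\ell$, with $\v v_\ell(0)=1$. The sum has at most $j$ terms.
\item[(c)] Let $\v d=\v\nu_s-\v1$, and let $n$ be the least index with $\tau_n+rn>s$. The smallest size of a confluent rule is $n$, and it is attained by $L_n$ itself. The smallest number of nodes of a rule \eqref{rule} is the least $N\ge n$ for which the polynomials
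\begin{equation}\label{basis}
P_k,\qquad k\le N,\quad \tau_k>s-rN,
\end{equation}
have no common multiple zero. These polynomials form a basis of $V_N$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) A rule with node polynomial $\omega$ vanishes on $x^m\omega$, so exactness implies $\omega\in V_N$. Conversely, let $\omega_{\v t}\in V_N$ and $\deg f\le d_j$. Write $f=q\,\omega_{\v t}+\rho$ with $\deg\rho<N$. Then $\deg q\le d_j-N$, so $\int f\,d\mu_j=\int\rho\,d\mu_j$. By Lemma \ref{eig} this is the right side of \eqref{matrule}. That expression vanishes on multiples of $\omega_{\v t}$, so it is a confluent rule with this node polynomial.

(b) The conditions are necessary by (a). For sufficiency we argue as for Sylvester's decomposition of a binary form, see \cite{CS}. Write $V_N=gW$, where $g$ has simple zeros and the polynomials in $W$ have no common zero. Choose $A\in W$ such that $gA$ has degree $N$ and $A$ does not vanish at the zeros of $g$. If $A$ is constant, then $gA$ has simple zeros. Otherwise choose $B\in W$ coprime to $A$. A multiple zero of $A+\varepsilon B$ is a zero of $A'B-AB'\not\equiv0$, and each point is a zero of $A+\varepsilon B$ for at most one $\varepsilon$. So $g(A+\varepsilon B)$ has degree $N$ and simple zeros for all small $\varepsilon\ne0$.

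Thus the discriminant of $\omega_{\v t}$ does not vanish identically on the affine space of admissible $\v t$. Where it is nonzero, we have
\[
f(L_N(\v t))=\sum_{\ell=1}^N f(x_\ell)\,\frac{\v v_\ell\,\v u_\ell^{\;T}}{\v u_\ell^{\;T}\v v_\ell}.
\]
Inserting this in \eqref{matrule} and using Lemma \ref{sparse}(b) gives \eqref{weights}.

(c) The inequality $m\le d_j-N$ is equivalent to $mr+j\le s-rN$. Hence $V_N$ consists of the $f$ with $\deg f\le N$ and $\tau(f)>s-rN$. By Lemma \ref{sparse}(a) it has the basis \eqref{basis}. It contains a polynomial of degree $N$ exactly when $\tau_N+rN>s$, and then it contains $P_N$. Since $\tau_N+rN$ is nondecreasing, this happens exactly for $N\ge n$. Now apply (a) and (b).
\end{proof}

\begin{remark}
For a weakly complete system and $s=(r+1)n$ we get $V_n=\C P_n$. If $P_n$ has simple zeros, then \eqref{weights} is the formula of \cite[Theorem 3.2]{CVA}. If it has a multiple zero, exactly $n+1$ nodes are needed. Indeed, $V_{n+1}$ is spanned by the $P_k$ with $n-r\le k\le n+1$, and by \eqref{rec} a common zero of these would be a zero of $P_0$. The rule comes from $L_{n+1}$ with generic recurrence coefficients in its last row, so the band is kept.
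\end{remark}

\begin{remark}
For every system there are infinitely many $n$ for which $L_n$ gives a confluent rule of Gaussian order. This needs $\tau_n\ge n+1$, which holds whenever $\tau_n$ is infinite or exceeds all its predecessors.

Avoiding derivatives can be expensive, however. On $[-1,1]$ take $d\mu_1=dx$ and the positive measure $d\mu_2=(1+\varepsilon q)\,dx$, where $q$ is a polynomial with $\int fq\,dx=f'(0)$ for $\deg f\le d$. Let $\v d=(d,d)$. For $N<d$ all of $V_N$ has a double zero at $0$, so at least $d$ nodes are needed. On the other hand, $x^2$ times the orthogonal polynomial of degree $\lfloor d/2\rfloor$ for $x^2dx$ gives a confluent rule of size $\lfloor d/2\rfloor+2$.
\end{remark}

\subsection{Matrices of measures}

Now let $\mu=(\mu_{ij})$ be a $p\times r$ matrix of measures. As in \cite{BFM}, a \emph{rule with $N$ terms} has the form $\int f\,d\mu\approx\sum_{\ell=1}^Nf(x_\ell)W_\ell$, with matrices $W_\ell$ of rank at most one. We allow nodes to coincide. Let $\v n\in\N_0^p$ and $\v m\in\N_0^r$ with $|\v n|=|\v m|=n$. The rule has \emph{Gaussian order} for $(\v n,\v m)$ if its entry $(i,j)$ is exact for $\deg f\le n_i+m_j-1$. Put
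\[
H=\Bigl(\int x^{s+t}d\mu_{ij}\Bigr),\qquad H'=\Bigl(\int x^{s+t+1}d\mu_{ij}\Bigr),
\]
with rows $(i,s)$, $0\le s<n_i$, and columns $(j,t)$, $0\le t<m_j$. The pair $(\v n,\v m)$ is \emph{normal} if $H$ is invertible, and then we put $T=H^{-1}H'$. In the setting of \cite{BFM}, $T$ is similar to the truncated banded recurrence matrix.

\begin{theorem}\label{mixed}
If $(\v n,\v m)$ is normal, the smallest number of terms of a rule of Gaussian order is $n+\gamma(T)$. The nodes of an optimal rule are the eigenvalues of a matrix $\hat T$ obtained by bordering $T$, and its weights are given by \eqref{mixedweights} below. Moreover, $\gamma(T)\le\min(p,r)$.
\end{theorem}

\begin{remark}
For $p=1$, the matrix $T$ represents multiplication by $x$ modulo the type II polynomial. So any single normal multi-index $\v m$ needs exactly $|\v m|$ nodes if that polynomial has simple zeros, and exactly $|\v m|+1$ otherwise.

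In general, $n+\gamma(T)$ is the tensor rank of the pencil $(H,H')$, by the theorem of Grigoriev and Ja'Ja' \cite{JaJa}. The lower bound is therefore known. The new point is that it is attained by a decomposition with Vandermonde structure. For related factorizations of block Hankel matrices see \cite{FH}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{mixed}]
A rule with $N$ terms gives factorizations $H=UV$ and $H'=U\Lambda V$, with $\Lambda=\operatorname{diag}(x_\ell)$. Then $T=(H^{-1}U)\Lambda V$ and $(H^{-1}U)V=I$. Lemma \ref{border}(a) gives $N\ge n+\gamma(T)$.

For the construction put $\langle P,Q\rangle=\int P^T\,d\mu\,Q$ for $P\in\C[x]^p$ and $Q\in\C[x]^r$. Let $\mathcal X$ be the space of $P$ with $\deg P_i<n_i$ for all $i$, and $\mathcal Y$ the space of $Q$ with $\deg Q_j<m_j$ for all $j$. Identify columns with elements of $\mathcal Y$ and rows with functionals on $\mathcal Y$. For any $P$, let $[P]$ be the functional $\langle P,\cdot\rangle$. For any $Q$, let $[Q]\in\mathcal Y$ be the element with $\langle\mathcal X,Q-[Q]\rangle=0$. By normality, these brackets are well defined and are injective on $\mathcal X$ and on $\mathcal Y$. They satisfy
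\[
[P]T=[xP]\quad(P\in\mathcal X),\qquad T[Q]=[xQ]\quad(Q\in\mathcal Y),
\]
and $[P][Q]=\langle P,Q\rangle$ whenever $P\in\mathcal X$ or $Q\in\mathcal Y$.

Let $\mathcal S=\{[P]:P,xP\in\mathcal X\}$ and $\mathcal T=\{[Q]:Q,xQ\in\mathcal Y\}$. These spaces contain no eigenvectors, because $xP=aP$ forces $P=0$, and likewise for $Q$. Their codimensions are at most $p$ and $r$, so every eigenspace has dimension at most $\min(p,r)$. This proves the bound on $\gamma(T)$.

Take $\hat T$ from Lemma \ref{border}(b). Let $e_i$ and $e_j$ be the constant unit vectors in $\C[x]^p$ and $\C[x]^r$. Extend $[e_i]$ and $[e_j]$ by zeros to a row $b_i$ and a column $c_j$. The conditions on the border give
\begin{align*}
b_i\hat T^s&=[x^se_i]\oplus0,&&0\le s\le\max(n_i-1,0),\\
\hat T^tc_j&=[x^te_j]\oplus0,&&0\le t\le\max(m_j-1,0).
\end{align*}
Let $0\le k\le n_i+m_j-1$. If $k=s+t$ with $s,t$ in these ranges, then $x^se_i\in\mathcal X$ or $x^te_j\in\mathcal Y$. Hence $b_i\hat T^kc_j=\int x^kd\mu_{ij}$. The only other case is $k=n_i+m_j-1$ with $n_i,m_j\ge1$. Then
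\[
b_i\hat T^kc_j=[x^{n_i-1}e_i]\,T\,[x^{m_j-1}e_j]=\langle x^{n_i}e_i,x^{m_j-1}e_j\rangle=\int x^kd\mu_{ij}.
\]
Finally write $\hat T=\sum_\ell x_\ell\v v_\ell\v u_\ell^{\;T}$ with dual bases of eigenvectors. The weights
\begin{equation}\label{mixedweights}
W_\ell(i,j)=(b_i\v v_\ell)(\v u_\ell^{\;T}c_j)
\end{equation}
give a rule of Gaussian order with $n+\gamma(T)$ terms.
\end{proof}

For $p=1$, Theorem \ref{main} finds the smallest size without normality, using only linear algebra and greatest common divisors. For general $p$ this is no longer possible, unless P${}={}$NP.

\begin{theorem}\label{hard}
Given $N$ and the rational moments of degree at most $2$ of a $2q\times q$ matrix of measures, it is NP-hard to decide whether there is a rule with at most $N$ terms of Gaussian order for $\v n=(1,\ldots,1)$, $\v m=(2,\ldots,2)$.
\end{theorem}

\begin{proof}
The following problem is NP-complete \cite[LO4]{GJ}: given three-element subsets $S$ of $\{1,\ldots,s\}$, find $z_1,\ldots,z_s\in\{0,1\}$ with exactly one $1$ in each $S$. From an instance we form a list of quadruples $(a_t,E_t,F_t,G_t)$, with distinct integers $a_t\ge2$.
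\begin{itemize}
\item For each $i\le s$ take one quadruple in which $E_t$ is the $s\times s$ identity without its $i$th row, $F_t=e_i$ and $G_t=0$.
\item For each $S$ take four quadruples in which $F_t=E_t^T$ is the indicator vector of $S$ and $G_t=-2/a_t-1/(a_t-1)$.
\end{itemize}
Stack the $E_t$ to a matrix $E$, put the $F_t$ side by side to form $F$, and let $G=\bigoplus G_t$. Both $E$ and $F$ have rank $s$. Let $D_1$ and $D_2$ be the direct sums of the blocks $a_tI$ matching the rows and the columns of $G$. Prescribe the $q\times q$ moments
\[
M_0=I,\qquad M_1=\begin{pmatrix}D_1&G\\0&D_2\end{pmatrix},\qquad M_2=M_1^2+\begin{pmatrix}0&EF\\0&0\end{pmatrix}.
\]
They are realized by measures on three points. We append $q$ zero rows, which do not affect the number of terms.

A rule with $N$ terms means $M_k=U\Lambda^kV$ for $k\le2$. As in Lemma \ref{border}(a), it corresponds to a diagonalizable $N\times N$ matrix with leading block $M_1$ whose off-diagonal blocks $B,C$ satisfy $BC=M_2-M_1^2$. This product has rank $s$, so $N\ge q+s$. For $N=q+s$ the factors $B,C$ are unique up to a change of basis in $\C^s$. After reordering coordinates, we see that $q+s$ terms suffice if and only if
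\[
A(Z)=\begin{pmatrix}D_1&E&G\\0&Z&F\\0&0&D_2\end{pmatrix}
\]
is diagonalizable for some $s\times s$ matrix $Z$.

Diagonalizability means that $(x-A(Z))^{-1}$ has only simple poles. With $R(x)=(x-Z)^{-1}$, its off-diagonal blocks are
\[
(x-D_1)^{-1}ER,\qquad RF(x-D_2)^{-1},\qquad (x-D_1)^{-1}(G+ERF)(x-D_2)^{-1}.
\]
So it is necessary that $RF_t$ be regular at $a_t$ and that $G_t+E_tRF_t$ vanish there.

For a quadruple of the first kind, the value $y$ of $Re_i$ at $a_t$ is then a multiple of $e_i$, and $(a_t-Z)y=e_i$. Hence $Z=\operatorname{diag}(z_1,\ldots,z_s)$. The quadruples of the second kind say that
\[
\sum_{i\in S}\frac1{x-z_i}-\frac2x-\frac1{x-1}
\]
vanishes at four points. This function is $O(x^{-2})$ at infinity, so over the common denominator of degree $5$ its numerator has degree at most $3$. It therefore vanishes identically, and the $z_i$ with $i\in S$ are $0,0,1$ in some order. Conversely, if $z_1,\ldots,z_s$ solve the instance and $Z=\operatorname{diag}(z_i)$, the displayed blocks show that all poles are simple.
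\end{proof}

\section{Positive orthogonality measures}\label{secpos}

Call a real banded matrix as in \eqref{rec} \emph{positive} if it is the matrix $L$ of a weakly complete system of positive measures on $\R$. For $r=1$, Favard's theorem \cite{Chihara} says that this means $a_{n,1}>0$ for all $n\ge1$. For $r\ge2$ one can apply Hamburger's theorem to the moments $\v e_0^{\;T}L^k\v c_j$, but the resulting Hankel determinants involve all rows from the first one on. We show that such a dependence cannot be avoided.

\subsection{Rigid recurrence relations}

Write $\hat\sigma(z)=\int d\sigma(x)/(z-x)$, and let $\C_\pm$ be the open upper and lower half-planes.

\begin{lemma}\label{wild}
On any compact interval $J$ there are finite positive measures $\sigma_1,\ldots,\sigma_r$ with the following property. For each rational interior point $x_0$ of $J$ and each $\zeta\in\C_-^r$, there are points $z_k\in\C_+$ with $z_k\to x_0$ and $(\hat\sigma_1,\ldots,\hat\sigma_r)(z_k)\to\zeta$.
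\end{lemma}

\begin{proof}
We work in the complete metric space of $r$-tuples of nonnegative densities in $L^1(J)$. Fix $x_0$, $\zeta$ and $\varepsilon>0$. Consider the tuples for which some $z\in\C_+$ satisfies $|z-x_0|<\varepsilon$ and $\max_j|\hat\sigma_j(z)-\zeta_j|<\varepsilon$. They form an open set.

To see that it is dense, start from a tuple which vanishes near $x_0$. Then $\hat\sigma_j$ is continuous and real at $x_0$, and we can write $\zeta_j-\hat\sigma_j(x_0)=m_j/(i-t_j)$ with $m_j>0$ and $t_j\in\R$. A mass $\eta m_j$ at $x_0+\eta t_j$ contributes exactly this amount at $z=x_0+i\eta$. Take $\eta>0$ small and replace the point masses by narrow bumps. This proves density. Now apply Baire's theorem to countably many choices of $x_0$, $\zeta$ and $\varepsilon$.
\end{proof}

\begin{theorem}\label{rigid}
Let $r\ge2$ and $n\ge1$, and let $\mu^0_1,\ldots,\mu^0_r$ be a weakly complete system of positive measures with compact supports. Arbitrarily close to it in total variation there is another such system whose matrix $L$ has the same first $n$ rows and is \emph{rigid}: no positive matrix other than $L$ agrees with $L$ in all but finitely many rows.
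\end{theorem}

\begin{proof}
Take $J$ disjoint from the supports and $\sigma_j$ as in Lemma \ref{wild}. Each $\mu_j^0$ has infinite support, since otherwise the functionals $\phi_i$ would be dependent. So there is a real polynomial $q_j$ with $\int x^kq_j\,d\mu_j^0=\int x^kd\sigma_j$ for $k<2n$. Put
\[
\mu_j=(1-\varepsilon q_j)\mu_j^0+\varepsilon\sigma_j .
\]
These measures are positive for small $\varepsilon>0$. Each moment determinant for $\v\nu_k$ is a polynomial in $\varepsilon$ which is nonzero at $0$. So the system is weakly complete for all but countably many $\varepsilon$. The moments of degree less than $2n$ are unchanged, hence so are $P_0,\ldots,P_n$ and the first $n$ rows. Near the interior of $J$, the function $f_j=\hat\mu_j$ differs from $\varepsilon\hat\sigma_j$ by an analytic function which is real on $J$. Therefore $(f_1,\ldots,f_r)$ has the property in Lemma \ref{wild}.

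Let $\tilde L$ be the matrix of a weakly complete positive system $\tilde\mu$, and suppose that it agrees with $L$ from row $K\ge r$ on. We must show that $\tilde L=L$. Define
\[
Q_{k,j}(z)=\int\frac{P_k(z)-P_k(x)}{z-x}\,d\mu_j(x),\qquad \v y_k=(P_k,Q_{k,1},\ldots,Q_{k,r})^T,
\]
and $Y_k=(\v y_{k-r}\ \cdots\ \v y_k)$. The same objects for $\tilde\mu$ carry a tilde. For $k\ge r$ the vectors $\v y_k$ satisfy the $k$th relation \eqref{rec}, because $\int P_k\,d\mu_j=0$. As series in $1/z$,
\begin{equation}\label{pade}
P_kf_j-Q_{k,j}=\v c_j(k)z^{-1}+O(z^{-2}).
\end{equation}
Subtract $f_j$ times row $0$ of $Y_r$ from row $j$, and expand along row $0$. This shows that the polynomial $\det Y_r$ tends to $\pm\det(\v c_j(k))_{1\le j\le r,\,0\le k<r}$ at infinity. The latter matrix is triangular with nonzero diagonal, since $\tau_k=k+1$. Also $\det Y_{k+1}=\pm a_{k,r}\det Y_k$. So $\det Y_K$ and $\det\tilde Y_K$ are nonzero constants. Consequently $G=\tilde Y_KY_K^{-1}$ is a real polynomial matrix with nonzero constant determinant, and
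\begin{equation}\label{transfer}
\v{\tilde y}_k=G\v y_k,\qquad k\ge K-r .
\end{equation}

Put $\ell_j=G_{j0}+\sum_{k=1}^rG_{jk}f_k$ for $0\le j\le r$. By \eqref{pade}, $\v y_k/P_k$ tends coefficientwise to $(1,f_1,\ldots,f_r)^T$ as $k\to\infty$, and likewise for $\tilde\mu$. Hence \eqref{transfer} gives $\ell_0=1+O(1/z)$ and $\tilde f_j\ell_0=\ell_j$ as formal series. The series $\tilde f_j$ therefore converges near infinity, so the positive measure $\tilde\mu_j$ has compact support. The identity extends to $\C_+$, where $\Im\tilde f_j\le0$. We obtain
\begin{equation}\label{sign}
\Im\bigl(\ell_j\overline{\ell_0}\bigr)\le0\quad\text{on }\C_+,\qquad j=1,\ldots,r .
\end{equation}

Fix a rational interior point $x_0$ of $J$. Put $g=G(x_0)$ and $\lambda_j(\xi)=g_{j0}+\sum_{k=1}^rg_{jk}\xi_k$. Let $z\to x_0$ in \eqref{sign} in such a way that $(f_1,\ldots,f_r)\to\xi-i\eta$, where $\xi\in\R^r$ and $\eta\in(0,\infty)^r$ are arbitrary. The result is
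\[
\sum_{k=1}^r\eta_k\bigl(g_{jk}\lambda_0(\xi)-g_{0k}\lambda_j(\xi)\bigr)\ge0 .
\]
Each bracket is thus a nonnegative affine function on $\R^r$, hence a constant. This means that
\[
g_{jk}g_{0l}=g_{0k}g_{jl},\qquad 1\le j,k,l\le r .
\]
If $g_{0k}\ne0$ for some $k\ge1$, then the last $r$ columns of $g$ are all multiples of column $k$. This is impossible, because $r\ge2$ and $g$ is invertible. So the polynomials $G_{01},\ldots,G_{0r}$ vanish at infinitely many points, hence identically.

Now \eqref{transfer} gives $\tilde P_k=G_{00}P_k$ for large $k$, and thus $\tilde P_k=P_k$ for large $k$. Suppose $\tilde P_l=P_l$ for all $l>k$. Comparing the relations \eqref{rec} with index $k+r$, from the highest degree downwards, gives $\tilde a_{k+r,r}\tilde P_k=a_{k+r,r}P_k$. Hence $\tilde P_k=P_k$. By downward induction all the polynomials agree, and $\tilde L=L$.
\end{proof}

\subsection{Criteria of finite type}

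Fix $n\ge r$ and write $L=(u,v)$, where the \emph{head} $u$ consists of the first $n$ rows and the \emph{tail} $v$ of the others. A head has $\kappa_n=(r+1)n-r(r+1)/2$ free entries.

\begin{definition}
A \emph{splitting of dimension $D$ at row $n$} consists of a semialgebraic set $\mathcal A\subset\R^{\kappa_n}\times\R^D$ and an arbitrary set $\mathcal B$ such that $(u,v)$ is positive if and only if there is a $\sigma\in\R^D$ with $(u,\sigma)\in\mathcal A$ and $(\sigma,v)\in\mathcal B$.
\end{definition}

So $D$ counts the real numbers that have to be passed from the head to the tail. The choice $\sigma=u$ gives a splitting with $D=\kappa_n$.

\begin{theorem}\label{split}
Let $r\ge2$. Every splitting at row $n$ has $D\ge\kappa_n$. If the equivalence is required only for matrices with bounded entries, then $D\ge n-2$.
\end{theorem}

\begin{proof}
We use a semialgebraic form of the fooling set argument from communication complexity. Suppose that $\mathcal U$ is a semialgebraic set of heads, and that each $u\in\mathcal U$ has a tail $v_u$ such that
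\begin{equation}\label{fool}
(u',v_u)\text{ is positive}\iff u'=u,\qquad u'\in\mathcal U .
\end{equation}
If $\sigma$ certifies the positivity of $(u,v_u)$, then $u$ is the only element of $\mathcal U$ with $(u,\sigma)\in\mathcal A$. The $\sigma$ having exactly one such partner form a semialgebraic subset of $\R^D$, which is therefore mapped semialgebraically onto $\mathcal U$. Such a map does not increase dimension \cite[Theorem 2.8.8]{BCR}, so $D\ge\dim\mathcal U$.

We first produce an open set of heads. Positive measures with infinite supports in disjoint compact intervals $\Delta_1,\ldots,\Delta_r$ form an Angelesco system. For such a system all multi-indices are normal \cite{NS}, and the coefficients in \eqref{rec} are bounded \cite{AKLR}. Let $L^0$, with head $u_0$, and the vectors $\v c_j$ belong to the Lebesgue measures on the $\Delta_j$. For $u$ near $u_0$, let $L^u$ be $L^0$ with its head replaced by $u$. The numbers $\v e_0^{\;T}(L^u)^k\v c_j$, $k<2n$, are then the moments of positive measures
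\[
d\mu_j^u=(1+q_j^u)\,dx\quad\text{on }\Delta_j .
\]
Here the polynomials $q_j^u$ have degree less than $2n$, depend continuously on $u$, and vanish at $u_0$. The polynomials $P^u_k$ generated by $L^u$ satisfy $\v e_0^{\;T}P^u_k(L^u)=\v e_k^{\;T}$. So, for $k\le n$ and $mr+j\le k$,
\[
\int x^mP_k^u\,d\mu_j^u=\v e_k^{\;T}(L^u)^m\v c_j=0,
\]
because $(L^u)^m\v c_j$ vanishes from index $mr+j$ on. Hence the Angelesco system $\mu^u$ has head $u$. By Theorem \ref{rigid}, a small ball $\mathcal U$ around $u_0$ satisfies \eqref{fool}. This proves the first statement.

For the second statement we take for $v_u$ the tail of $\mu^u$, which is bounded. Let $u_\theta$ be $u_0$ with $\theta_k$ added to $a_{k,0}$ for $1\le k<n$. For the system $\mu^{u_\theta}$, with matrix $L$, let $\rho_k=\sum_jA_{k,j}\mu^{u_\theta}_j$ be the type I forms. They are determined by $\deg A_{k,j}<\nu_{k+1}(j)$ and $\int P_l\,d\rho_k=\delta_{l,k}$. The leading $n\times n$ block $R$ of $(z-L)^{-1}$ has entries
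\[
R_{lk}(z)=\int\frac{P_l(x)\,d\rho_k(x)}{z-x}.
\]
Let $I_0$ be a compact interval inside the interior of $\Delta_2$. The densities are polynomials, so $R$ extends from $\C_+$ to $I_0$, continuously in $(z,\theta)$. On $I_0$ the entries $R_{k0}$ are real, because $\rho_0$ is a multiple of the first measure, and $\Im R_{0k}=-\pi(1+q_2^{u_\theta})A_{k,2}$.

Suppose that $(u_{\theta+\delta},v_{u_\theta})$ is positive. By the resolvent identity, the corresponding block for this matrix is $\tilde R=(I-RE)^{-1}R$, with $E=\operatorname{diag}(0,\delta_1,\ldots,\delta_{n-1})$. As in the proof of Theorem \ref{rigid}, $\tilde R_{00}$ is the Cauchy transform of a positive measure with compact support. So $\Im\tilde R_{00}\le0$ on $I_0$. Expanding in $\delta$, we find, uniformly for small $\theta$ and $\delta$,
\begin{equation}\label{firstorder}
\sum_{k=1}^{n-1}\delta_kh_k^\theta\ge-C|\delta|^2\quad\text{on }I_0,\qquad h_k^\theta=(1+q_2^{u_\theta})A_{k,2}R_{k0}.
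\end{equation}

At $\theta=0$, the function $h_k^0$ equals $A_{k,2}P_kR_{00}$ plus a polynomial, and $R_{00}$ is a logarithm, hence not rational. For $k\ge1$ the degree of $A_{k,2}$ is exactly $\nu_{k+1}(2)-1$. Otherwise normality of the multi-index obtained by lowering the second component of $\v\nu_{k+1}$ would give $\rho_k=0$. So the degrees of the $A_{k,2}P_k$ are distinct, and $h^0_1,\ldots,h^0_{n-1}$ are linearly independent on $I_0$.

Let $\Theta$ be the space of $\delta$ with $\int_{I_0}\sum_k\delta_kh_k^0\,dx=0$. Its dimension is at least $n-2$. By compactness there is a $c>0$ with $\min_{I_0}\sum_k\delta_kh_k^0\le-c|\delta|$ on $\Theta$. For small $\theta,\delta\in\Theta$ this contradicts \eqref{firstorder}, unless $\delta=0$. So the heads $u_\theta$, with $\theta$ in a small ball of $\Theta$, satisfy \eqref{fool}.
\end{proof}

A condition on $L$ is \emph{of finite type} if, for fixed integers $h$ and $w$, it asks for vectors $y_0,y_1,\ldots\in\R^h$ satisfying relations $\Phi_0,\Phi_1,\ldots$. Here $\Phi_k$ is a semialgebraic condition on the rows $k,\ldots,k+w$ of $L$ and on $y_k,\ldots,y_{k+w}$, and it may depend on $k$ in any way. Examples are Favard's inequalities, the chain sequence conditions of \cite{Chihara}, and the existence of a positive bidiagonal factorization of $L$ or of a shift of $L$.

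\begin{corollary}\label{nofavard}
For $r\ge2$, no condition of finite type is necessary and sufficient for the positivity of $L$, not even among matrices with bounded entries.
\end{corollary}

\begin{proof}
Suppose there is one, and let $n\ge\max(r,w)$. Let $\sigma$ consist of the rows $n-w,\ldots,n-1$ of $L$ and the vectors $y_{n-w},\ldots,y_{n-1}$. Let $\mathcal A$ state that these rows agree with those of $u$ and that the $\Phi_k$ with $k<n-w$ can be satisfied. This set is semialgebraic by the Tarski--Seidenberg theorem. Let $\mathcal B$ state that the remaining $\Phi_k$ can be satisfied. We obtain a splitting with $D\le w(r+1+h)$ at every row, which contradicts Theorem \ref{split} for large $n$.
\end{proof}

\section{Conclusion}

By Theorem \ref{main}, the description of multiple Gaussian quadrature through an eigenvalue problem needs no assumption on the measures or on the order. One sparse matrix $L$ and at most $r(r+1)/2$ constants give a rule with the fewest nodes in every case. For matrices of measures, Theorems \ref{mixed} and \ref{hard} give the exact size at normal multi-indices and show that the general problem is NP-hard. These results are algebraic: the nodes need not be real, and we make no claim about numerical stability.

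For the positivity problem of \cite{CVA} our answer is negative. Theorem \ref{split} shows that a semialgebraic test must in general carry as many parameters past row $n$ as there are recurrence coefficients above it, and this bound is exact. It does not exclude criteria with such long-range dependence, nor criteria of finite type for special classes of measures. For bounded coefficients our lower bound has the right order but may not have the best constant, and we do not know whether a rigid positive matrix can be bounded.

\end{document}
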